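\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}

\title{Exact imaging of $N$ points by $N$ optical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider monochromatic optical systems with $N$ refracting or reflecting surfaces and prove that the surfaces can be shaped to image $N$ prescribed points without aberration over a small common aperture. Friedman and McLeod proved this for two surfaces. For larger $N$ it is the rule on which the simultaneous multiple surface method of lens design rests, and we know of no earlier proof. For points on the axis satisfying an explicit generic condition we obtain real analytic surfaces, show that all sufficiently smooth solutions are analytic, and classify the rotationally symmetric ones. These facts follow from an existence and uniqueness theorem for $N$ pairs of analytic wavefronts with a common ray. The only obstruction lies in the jets of order $N-2$, and in the plane it is exactly the obstruction imposed by symplectic geometry. For $N+1$ pairs no condition of finite order suffices. For $N$ points in a plane perpendicular to the axis we construct smooth freeform surfaces in three dimensions.
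\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper supplies a proof for a working rule of optical design: \emph{$N$ surfaces can image $N$ points perfectly}, or more generally can turn $N$ given wavefronts into $N$ other given wavefronts. For $N=1$ the surface is a Cartesian oval. For larger $N$ the rule is the basis of the simultaneous multiple surface (SMS) method of Mi\~nano and Ben\'itez \cite{WMB,Mi09,Be14}, which computes the surfaces point by point. Related procedures compute their Taylor coefficients from Fermat's principle \cite{DT}.

The existence theorems that we know of all concern two surfaces. Friedman and McLeod \cite{FM87,FM88} and Rogers \cite{Ro} constructed analytic lenses that focus two pairs of points, and van Brunt \cite{vB} studied the problem with foci on and off the axis. A parallel theory treats one lens and two colors \cite{vBO,GS,AM}. These works reduce to a planar problem and solve a system of functional differential equations. Such arguments are needed because a point-by-point construction does not show that the computed points lie on smooth surfaces which treat all the other rays correctly; see the discussion in \cite[\S1]{GS}. For a numerical study of the scope of the SMS method, see \cite{HRW}.

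\subsection{Nontechnical overview of results}
Fix the positions and the central curvatures of $N$ surfaces, together with the refractive indices. We call these data a \emph{layout}. The layout determines where each point is imaged to first order. We address three questions.
\begin{description}
\item[Existence] Can the surfaces be reshaped, keeping the layout, so that $N$ chosen points are imaged exactly?
\item[Uniqueness] How many solutions are there, and how regular are they?
\item[Obstructions] Can the point sources be replaced by arbitrary wavefronts, and can there be more than $N$ of them?
\end{description}
Suppose that no surface is a first-order image of another. Our answers are as follows.
\begin{itemize}
\item For every $N$, and an open set of full measure of $N$-tuples of points on the axis, there is an exact, analytic, rotationally symmetric solution (Theorem~\ref{th:points} and Proposition~\ref{prop:adm}).
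\item Among sufficiently smooth symmetric systems this solution is unique if $N\le5$. If $N\ge6$ the solutions depend on exactly $\lfloor (N-4)^2/4\rfloor$ parameters (Theorem~\ref{th:points}).
\item For general wavefronts that are umbilic on the axis, the rule holds without further conditions if $N\le4$. If $N\ge5$ it needs finitely many compatibility conditions, and these are also sufficient (Theorem~\ref{th:axis}, Proposition~\ref{prop:symp} and Example~\ref{ex:five}).
\item For $N+1$ general wavefronts no finite set of conditions on Taylor coefficients is sufficient (Proposition~\ref{prop:sharp}).
\item Any configuration of $N$ points in a transverse object plane, scaled down together with the aperture, can be imaged exactly by smooth freeform surfaces (Theorem~\ref{th:field}).
\end{itemize}
Points on the axis are the delicate case. Their beams share a ray, so they cannot be separated and corrected one at a time. All our results are local: they hold for an aperture that is positive but may be small.

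\subsection{Technical overview of results and organization of the paper}
Let $h_j$ be the profile of surface $j$. To leading order, a change $\delta_j$ of the profiles changes the optical path along the ray with parameter $s$ in beam $i$ by
\begin{equation}\label{eq:model}
\sum_{j=1}^N c_j\,\delta_j(y_{ij}s),
\end{equation}
where $c_j$ is the jump of the index and $y_{ij}$ is the relative width of beam $i$ on surface $j$. The exact equations are nonlinear, and their arguments depend on the unknown profiles and their derivatives. Two difficulties appear when $N$ is larger than two.

First, each equation involves $N$ differently scaled arguments, and one must decide which unknown it should determine. We match beams with surfaces by maximizing $\prod_i|y_{i\sigma(i)}|$ over permutations $\sigma$. Duality for this assignment problem \cite{Ku} gives each surface a disc such that every equation expresses the matched surface on its disc through the other surfaces on strictly smaller discs.

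Second, the action of \eqref{eq:model} on terms of degree $m$ is governed by the matrix $(y_{ij}^m)$, which is \emph{always singular} for $m\le N-2$. These resonances are real obstructions. We show that point sources overcome them, by using coordinates adapted to Herschel's condition.

Between these two steps we follow a scheme from local dynamics: solve to finite order, then remove the remainder in a space of functions that vanish to high order. It goes back to Sternberg \cite{St}, and the version with analytic functions and rescaling is used in \cite{CFL}. Our uniqueness proof first matches jets and then compares decay rates, as Kvalheim and Revzen \cite{KR} do for linearizing maps. The proof of Theorem~\ref{th:field} is a rigorous form of the stepwise SMS construction.

\S\ref{sec:main} states the two main theorems. \S\ref{sec:app} derives the symplectic criterion, the theorem on axial points, and the result on $N+1$ beams. \S\ref{sec:proofs} proves the results of \S\ref{sec:main}.

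\subsection{Notation and terminology}
Fix $N\ge2$ and $d\ge1$. Points of $\R^{d+1}$ are written $(x,z)$ with $x\in\R^d$, and the \emph{axis} is $\{x=0\}$. Physical space is the case $d=2$. We write $O(m)$ for a term bounded by a constant times the $m$-th power of the norm of the variable.

\subsubsection{Layouts and systems}
A \emph{layout} consists of real numbers $z_1,\dots,z_N$ and $\kappa_1,\dots,\kappa_N$ and nonzero real numbers $n_0,\dots,n_N$ such that
\[
c_j:=n_{j-1}-n_j\neq0\quad(1\le j\le N),\qquad \ell_j:=\frac{z_{j+1}-z_j}{n_j}>0\quad(1\le j<N).
\]
The medium after surface $j$ has index $|n_j|$, and the sign of $n_j$ is the direction in which light travels along the axis. A mirror is the case $n_j=-n_{j-1}$.

A \emph{system} with this layout is a tuple $h=(h_1,\dots,h_N)$ of $C^2$ germs at $0\in\R^d$ with $h_j(x)=\frac12\kappa_j|x|^2+o(|x|^2)$. Its $j$-th surface is $\{z=z_j+h_j(x)\}$. No symmetry is assumed.

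A ray in medium $j$ has momentum $(p,\gamma_j(p))$, where $p\in\R^d$ and $\gamma_j(p)=n_j\sqrt{1-|p|^2/n_j^2}$. Rays meet the surfaces in the order $1,\dots,N$. At each surface the tangential part of the momentum is conserved:
\begin{equation}\label{eq:snell}
p+\gamma_{j-1}(p)\nabla h_j(x)=p'+\gamma_j(p')\nabla h_j(x).
\end{equation}
This is Snell's law, or the law of reflection. We describe an incoming ray by $(q,p)$, where $(q,z_1)$ lies on its line, and an outgoing ray by $(q',p')$, where $(q',z_N)$ lies on its line. The \emph{ray map} $T_h\colon(q,p)\mapsto(q',p')$ is a germ fixing $0$. It is classical that $T_h$ is symplectic \cite[Ch.~I]{GuS}.

\subsubsection{Paraxial optics}
The derivative of $T_h$ at $0$ is given by
\begin{equation}\label{eq:parax}
p_j=p_{j-1}+c_j\kappa_jy_j,\qquad y_{j+1}=y_j+\ell_jp_j .
\end{equation}
We regard $y_j$ and $p_j$ as linear forms in $(y_1,p_0)\in\R^2$, and write $A\in \mathrm{SL}(2,\R)$ for the map $(y_1,p_0)\mapsto(y_N,p_N)$. Two surfaces are \emph{conjugate} if their forms $y_j$ are proportional. For $t\in\R$ put
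\[
y_j(t):=y_j(1,t),\qquad t':=p_N(1,t)/y_N(1,t),
\]
the latter when $y_N(t)\ne0$.

\subsubsection{Beams}
An \emph{incoming beam of vergence $t$} is an analytic germ $U$ at $(0,z_1)$ such that
\[
\partial_zU=\gamma_0(\nabla_xU),\qquad f(x):=U(x,z_1)=\tfrac12t|x|^2+O(3).
\]
Its wavefronts are the level sets of $U$, and its rays are the lines with momentum $\nabla U$. They form the graph $\Lambda=\{(q,\nabla f(q))\}$. By the Cauchy--Kovalevskaya theorem, the \emph{phase} $f$ can be any analytic germ of the displayed form. An \emph{outgoing beam} $V$, with phase $g$ and graph $\Lambda'$, is defined in the same way using $z_N$ and $\gamma_N$.

The lines through the axial point $(0,\zeta)$, $\zeta\neq z_1$, form an incoming beam of vergence $t=n_0/(z_1-\zeta)$. The point at infinity gives $t=0$. The \emph{paraxial image} of this point is $(0,\zeta')$, where $t'=n_N/(z_N-\zeta')$. Objects and images may be real or virtual.

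\section{Main results}\label{sec:main}

We begin with two definitions.

\begin{Def}[Coupling]
A system $h$ \emph{couples} $U$ to $V$ if $T_h(\Lambda)=\Lambda'$ as germs. An analytic system couples them \emph{to order $k$} if $(q',p')=T_h(q,\nabla f(q))$ satisfies $p'-\nabla g(q')=O(|q|^k)$. If $U$ and $V$ consist of the lines through two points, coupling is called \emph{exact imaging} of the first point onto the second.
\end{Def}

If $U$ has vergence $t$, coupling forces $V$ to have vergence $t'$. For analytic systems this is equivalent to coupling to order $2$.

\begin{Def}[Admissibility]\label{def:adm}
Vergences $t_1,\dots,t_N$ are \emph{admissible} for a layout if the numbers $y_{ij}:=y_j(t_i)$ are nonzero and satisfy the following conditions.
\begin{enumerate}
\item[(D)] Exactly one permutation $\sigma$ maximizes $\prod_i|y_{i\sigma(i)}|$.
\item[(R)] $\det(y_{ij}^m)\neq0$ for every integer $m\ge\max(3,N-1)$.
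\end{enumerate}
\end{Def}

Condition (R) implies that the $t_i$ are distinct and that no two surfaces are conjugate. Conversely, we have the following.

\begin{Prop}[Admissibility is typical]\label{prop:adm}
Suppose that no two surfaces of the layout are conjugate. Then distinct numbers $t_1,\dots,t_N$ are admissible whenever they lie in an interval on which no $y_j(t)$ vanishes. Moreover, the admissible tuples form an open subset of full measure in $\R^N$.
\end{Prop}

For example, suppose that a beam parallel to the axis has no paraxial focus on a surface. Then any $N$ distinct axial points far enough from the system are admissible.

\begin{Th}[Existence and uniqueness of systems coupling $N$ beams with a common ray]\label{th:axis}
Let $t_1,\dots,t_N$ be admissible for a layout. Let $U_i$ be incoming beams of vergences $t_i$, and let $V_i$ be outgoing beams of vergences $t_i'$. Call a system with this layout a \emph{solution} if it couples $U_i$ to $V_i$ for every $i$. Put $k:=\max(2,N-2)$. There is an integer $r>k$, depending only on the matrix $(y_{ij})$, for which the following hold.

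\emph{\textbf{Uniqueness.}} A $C^r$ solution is determined by its Taylor polynomial of degree $k$.

\emph{\textbf{Existence.}} Let $P$ be a polynomial system of degree at most $k$ with the given layout. Then $P$ is the Taylor polynomial of a $C^r$ solution if and only if it couples every $U_i$ to $V_i$ to order $k$. In that case the solution is real analytic.

In particular, every $C^r$ solution is analytic, and if $N\le4$ there is exactly one for every choice of the beams.
\end{Th}

\begin{Rem}\label{rem:r}
Lemma~\ref{lem:radii} below attaches to $(|y_{ij}|)$ a number $\theta\in(0,1)$. Any integer $r>k$ with $N\theta^r<1$ will do.
\end{Rem}

\begin{Rem}[Symmetry]\label{rem:sym}
If an orthogonal map of $\R^d$ preserves $P$ and all the beams, then it preserves the solution, by uniqueness.
\end{Rem}

Our second theorem concerns points spread across the field of view.

\begin{Th}[Existence of systems imaging $N$ points of an object plane]\label{th:field}
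Fix a layout in which no two surfaces are conjugate. Let $t\ne0$ satisfy $y_j(t)\neq0$ for all $j$, and $t'\neq0$. Put
\[
\zeta=z_1-\frac{n_0}{t},\qquad \zeta'=z_N-\frac{n_N}{t'},\qquad \mu=\frac{t}{t'y_N(t)}.
\]
Let $b_1,\dots,b_N\in\R^d$ be distinct and let $R>0$. For all small $\eps>0$ there are $C^\infty$ surfaces $z=z_j+h_j^\eps(x)$ with the following property. For each $i$, every ray through $(\eps b_i,\zeta)$ that meets the first surface over $\{|x|\le\eps R\}$ leaves the last surface on a line through $(\eps\mu b_i,\zeta')$.

The functions $\eps^{-2}h_j^\eps(\eps x)$ are defined on closed balls independent of $\eps$, and converge there to $\frac12\kappa_j|x|^2$ in $C^\infty$ as $\eps\to0$.
\end{Th}

\begin{Rem}
Here $\mu$ is the paraxial magnification. The number $R$ is arbitrary, and when it is large the $N$ beams illuminate nearly the same region of every surface. Thus the theorem does not rely on separating the beams. We make no claim of uniqueness or analyticity in Theorem~\ref{th:field}.
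\end{Rem}

\section{Applications}\label{sec:app}

We first identify the condition on $P$ in Theorem~\ref{th:axis} for planar systems. We then verify it for point sources and show that the number of beams cannot be increased.

\subsection{The symplectic obstruction}
Let $d=1$. For a function $K(q,p)$ write $X_K=(-\partial_pK,\partial_qK)$. Let $\Lambda_i$ and $\Lambda'_i$ be the graphs of $U_i$ and $V_i$. Put
\[
D_N:=0\quad(N\le5),\qquad D_N:=\lfloor(N-4)^2/4\rfloor\quad(N\ge6).
\]

\begin{Prop}[Symplectic criterion]\label{prop:symp}
In Theorem~\ref{th:axis}, let $d=1$. A $C^r$ solution exists if and only if there is an area-preserving analytic germ $\Psi$ of $(\R^2,0)$ with
\[
D\Psi(0)=A,\qquad \Psi(\Lambda_i)=\Lambda_i'\quad(1\le i\le N).
\]
If the phases of all the beams are even and $\Psi$ is odd, then the even $C^r$ solutions are parametrized bijectively by $\R^{D_N}$.
\end{Prop}

\begin{proof}
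If $h$ is a $C^r$ solution, then it is analytic and we can take $\Psi=T_h$. Conversely, let $\Psi$ be given. We use the following fact. If $m\geq3$ and an area-preserving germ has the form $\id+X+O(m)$ with $X$ homogeneous of degree $m-1$, then $\operatorname{div}X=0$. Hence $X=X_K$ for a binary form $K$ of degree $m$.

\emph{Step 1: $P$ couples all the pairs to order $k$ if and only if $T_P=\Psi+O(k)$.}
The ``if'' part is clear. For the converse, suppose that $\Psi^{-1}\circ T_P=\id+X_K+O(m)$ with $K\neq0$ of degree $m$, where $3\le m\le k$. This map sends $\Lambda_i$ to within $O(k)$ of itself. So $X_K$ is tangent to the line $p=t_iq$, and $K$ vanishes on that line. There are $N>m$ such lines, so $K=0$, a contradiction.

\emph{Step 2: the effect of terms of degree $m\ge3$.}
Let $\widetilde P_j=P_j+\eta_jx^m$. We claim that
\begin{equation}\label{eq:kick}
T_{\widetilde P}=T_P\circ(\id+X_K)+O(m),\qquad K=\sum_jc_j\eta_jy_j^m .
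\end{equation}
Factor $T_P$ into free propagations between the planes $z=z_j$ and the maps $(q,p)\mapsto(q',p')$ describing the single surfaces in those planes. The map for surface $j$ is determined by \eqref{eq:snell} and
\[
x=q+P_j(x)\frac{p}{\gamma_{j-1}(p)},\qquad q'=x-P_j(x)\frac{p'}{\gamma_j(p')}.
\]
Adding $\eta_jx^m$ to $P_j$ changes this map by $(0,mc_j\eta_jq^{m-1})+O(m)$. Up to $O(m)$, this amounts to precomposing it with $\id+X_{c_j\eta_jq^m}$. The linear part $B_j$ of the preceding factors preserves area and satisfies $q\circ B_j=y_j$. So $B_j$ pulls $X_{q^m}$ back to $X_{y_j^m}$. This proves \eqref{eq:kick}.

\emph{Step 3: solving.}
The paraboloids $P_j=\frac12\kappa_jx^2$ satisfy $T_P=\Psi+O(2)$. Suppose that $T_P=\Psi+O(m-1)$, where $3\le m\le k$, and write $T_P^{-1}\circ\Psi=\id+X_K+O(m)$. By \eqref{eq:kick}, $T_{\widetilde P}=\Psi+O(m)$ if and only if
\begin{equation}\label{eq:span}
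\sum_jc_j\eta_jy_j^m=K .
\end{equation}
The forms $y_j$ are pairwise nonproportional and $N\ge m+1$. By the Vandermonde determinant, their $m$-th powers span the binary forms of degree $m$. So the solutions $\eta$ of \eqref{eq:span} form an affine space of dimension $N-m-1$. Terms of higher degree change $T_P$ only by $O(m)$. Hence this induction produces exactly those $P$ of degree at most $k$ with $T_P=\Psi+O(k)$. Step 1 and Theorem~\ref{th:axis} now give a solution.

Finally, suppose that $\Psi$ is odd and the phases are even. If $P$ is even, then $T_P$ is odd. So $K=0$ when $m$ is odd, and $\eta=0$ solves \eqref{eq:span}. The even $P$ therefore depend on
\[
\sum_{4\le m\le N-2,\ m\text{ even}}(N-m-1)=D_N
\]
free parameters. By Remark~\ref{rem:sym} they correspond exactly to the even solutions.
\end{proof}

\begin{Ex}[The obstruction occurs for every $N\ge5$]\label{ex:five}
Let $d=1$ and $N\ge5$. Take beams for which a solution exists, and let $\Psi$ be as above. Add $ax^3$, with $a\neq0$, to the phase of $V_1$. Suppose that the new problem had a $C^r$ solution, with ray map $\widetilde\Psi$. Then $\Psi^{-1}\circ\widetilde\Psi=\id+X_K+O(3)$ would preserve $\Lambda_2,\dots,\Lambda_N$. The cubic form $K$ would vanish on at least four lines, so $K=0$. Then $\Psi(\Lambda_1)$ and $\widetilde\Psi(\Lambda_1)$ would have the same $2$-jet, contrary to $a\ne0$.
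\end{Ex}

\subsection{Imaging $N$ points on the axis}
If a system images an axial point exactly onto another, the second must be the paraxial image of the first. For admissible points nothing more is required.

\begin{Th}[Exact imaging of $N$ axial points]\label{th:points}
Let $O_1,\dots,O_N$ be points on the axis whose vergences are admissible for a layout, and let $I_1,\dots,I_N$ be their paraxial images. Then there is a rotationally symmetric, real analytic system with this layout that images each $O_i$ exactly onto $I_i$.

The rotationally symmetric $C^r$ systems with this property are all analytic, and they are parametrized bijectively by $\R^{D_N}$. If $N\le4$, there are no other $C^r$ solutions, symmetric or not.
\end{Th}

\begin{proof}
In a symmetric system, a ray from an axial point stays in a plane containing the axis. Also, an even analytic germ in one variable is an analytic function of $x^2$. So for the statements about symmetric systems it suffices to treat $d=1$ and even profiles. By Proposition~\ref{prop:symp}, we need only find an odd $\Psi$.

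For $n\ne0$ write $p=n\sin u$, and define
\[
\mathcal H_n(q,p)=(\hat q,\hat p):=\Bigl(\frac{q\cos u}{\cos(u/2)},\ 2n\sin\frac u2\Bigr).
\]
This germ is analytic, odd and tangent to the identity. It preserves area, because $\hat p$ depends only on $p$ and $d\hat p/dp=\cos(u/2)/\cos u$.

A ray with momentum $p$ has slope $dx/dz=\tan u$. So the rays through the axial point of vergence $t\neq0$ are given by $q=(n/t)\tan u$. For these rays,
\[
\hat q=\frac nt\cdot\frac{\sin u}{\cos(u/2)}=\frac{\hat p}{t}.
\]
Thus $\mathcal H_n$ maps them onto the line $\hat p=t\hat q$, and the same is true for $t=0$. Since $A$ maps the line of slope $t$ to the line of slope $t'$, the map
\[
\Psi:=\mathcal H_{n_N}^{-1}\circ A\circ\mathcal H_{n_0}
\]
has all the required properties. The last sentence of the theorem is the case $N\le4$ of Theorem~\ref{th:axis}.
\end{proof}

\subsection{One beam too many}
For $N$ pairs of beams, Theorem~\ref{th:axis} shows that solvability depends only on the $k$-jets of the phases. This fails with one more pair.

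\begin{Prop}\label{prop:sharp}
In the setting of Theorem~\ref{th:axis}, let $U_0$ and $V_0$ be further beams of vergences $t_0$ and $t_0'$, where $y_j(t_0)\neq0$ for all $j$. Let $g_0$ be the phase of $V_0$. For every integer $J>k$ there are arbitrarily small polynomials $e=O(J)$ such that no $C^r$ solution couples $U_0$ to the beam with phase $g_0+e$.
\end{Prop}

\begin{proof}
The polynomial systems $P$ of degree at most $k$ with the given layout form an affine space, of dimension $D$ say. Applying the recursion \eqref{eq:recursion} of \S\ref{sec:exist} for $k<m\le J+D$ extends each $P$ to a polynomial system $\widehat P$, which depends smoothly on $P$. Suppose that $P$ is the Taylor polynomial of a $C^r$ solution $h$. Then $h$ is analytic, and by \eqref{eq:leading} and (R) its Taylor polynomial of degree $J+D$ is $\widehat P$.

Since $T_{\widehat P}$ is symplectic and $y_N(t_0)\ne0$, it maps the rays of $U_0$ to those of an outgoing beam. Let $g_P$ be the phase of that beam. If $h$ couples $U_0$ to the beam with phase $g_0+e$, then Lemmas~\ref{lem:fermat} and \ref{lem:variation} give $g_P-g_0=e+O(J+D+1)$.

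Let $v$ be the first coordinate of $x$. The coefficients of $v^J,\dots,v^{J+D}$ in $g_P-g_0$ define a smooth map $\R^D\to\R^{D+1}$, whose image has measure zero. Take $e=\sum_{m=J}^{J+D}e_mv^m$ with $(e_m)$ small and outside this image.
\end{proof}

\begin{Rem}
Proposition~\ref{prop:sharp} concerns general beams. We do not prove that $N$ is the largest number of \emph{point} sources that $N$ surfaces can image. Designs that image more points under special conditions are reported in \cite{Be14}.
\end{Rem}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:adm}, and the choice of radii}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
Let $I$ be an interval on which no $y_j$ vanishes, and fix $t_*\in I$. Put $\tau=t-t_*$ and write $y_j(t)=y_j(t_*)(1+\beta_j\tau)$. The $\beta_j$ are distinct, and $1+\beta_j\tau>0$ on $I$. For $\beta<\tilde\beta$ and $\tau<\tilde\tau$,
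\[
(1+\beta\tau)(1+\tilde\beta\tilde\tau)-(1+\beta\tilde\tau)(1+\tilde\beta\tau)=(\tilde\beta-\beta)(\tilde\tau-\tau)>0 .
\]
So if a permutation does not match the $t_i$ and the $\beta_j$ in increasing order, a transposition strictly increases its product. This proves (D).

For (R) we show that, if $m\ge N-1$, a nontrivial combination $\sum_{j=1}^Na_j(1+\beta_j\tau)^m$ has at most $N-1$ zeros in $I$. This is clear if $N=1$, or if $a_1=\dots=a_{N-1}=0$. Otherwise divide by $(1+\beta_N\tau)^m$ and differentiate. The result is
\[
m(1+\beta_N\tau)^{-m-1}\sum_{j<N}a_j(\beta_j-\beta_N)(1+\beta_j\tau)^{m-1},
\]
which has at most $N-2$ zeros by induction on $N$. Rolle's theorem completes the step.

It follows that $\det(y_j(t_i)^m)$ is a nonzero polynomial in $(t_1,\dots,t_N)$ for each $m\ge N-1$. If $\sigma\ne\tilde\sigma$, the rational function $\prod_iy_{\sigma(i)}(t_i)/y_{\tilde\sigma(i)}(t_i)$ is not constant. So the inadmissible tuples lie in a countable union of proper algebraic subsets. Near an admissible tuple, (D) persists, and one term dominates $\det(y_{ij}^m)$ for all large $m$, uniformly. Only finitely many $m$ remain to be checked, which proves openness.
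\end{proof}

The next lemma is a strict form of duality for the assignment problem; compare \cite{Ku}.

\begin{Lem}\label{lem:radii}
Let $(a_{ij})$ be an $N\times N$ matrix with positive entries such that $\prod_ia_{ii}>\prod_ia_{i\sigma(i)}$ for all $\sigma\neq\id$. Then there are $\rho_1,\dots,\rho_N>0$ and $\theta\in(0,1)$ such that
\[
\frac{a_{ij}}{a_{ii}}\,\rho_i\le\theta\rho_j\qquad(i\neq j).
\]
\end{Lem}

\begin{proof}
Give the directed edge $i\to j$, $i\ne j$, the weight $a_{ij}/(\theta a_{ii})$. For $\theta=1$, the product of the weights around each simple cycle is less than $1$, by hypothesis. Fix $\theta<1$ for which this remains true. Let $\rho_j$ be the supremum of the products of the weights along walks ending at $j$, where the empty walk has product $1$. Deleting a simple cycle from a walk increases its product, so $\rho_j<\infty$. Appending the edge $i\to j$ to the walks ending at $i$ gives the inequality.
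\end{proof}

\subsection{Proof of Theorem \ref{th:axis}}
We first express coupling as the vanishing of one scalar function for each beam. We then prove uniqueness and existence in turn.

\subsubsection{Reduction by Fermat's principle}
Fix beams $U$ and $V$ of vergences $t$ and $t'$, with $y_j:=y_j(t)\neq0$ for all $j$. For $\mathbf x=(x_1,\dots,x_N)\in(\R^d)^N$ and $\mathbf w\in\R^N$, put $Z_j=(x_j,z_j+w_j)$ and
\begin{equation}\label{eq:L}
L(\mathbf x,\mathbf w):=U(Z_1)+\sum_{j=1}^{N-1}\bigl(|n_j|\,|Z_{j+1}-Z_j|-n_j^2\ell_j\bigr)-V(Z_N).
\end{equation}
This function is analytic near $0$. Give the $x_j$ weight $1$ and the $w_j$ weight $2$. Expanding the square roots, we find that $L$ is the sum of
\begin{equation}\label{eq:L0}
L^0(\mathbf x,\mathbf w):=\sum_{j=1}^Nc_jw_j+\frac t2|x_1|^2+\sum_{j=1}^{N-1}\frac{|x_{j+1}-x_j|^2}{2\ell_j}-\frac{t'}2|x_N|^2
\end{equation}
and terms of weight at least $3$.

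For a system $h$, let $F^h(\mathbf x):=L(\mathbf x,h_1(x_1),\dots,h_N(x_N))$. Consider the path that arrives at $Z_1$ along a ray of $U$, joins $Z_1,\dots,Z_N$ by segments, and leaves $Z_N$ along a ray of $V$. Then $\nabla_{x_j}F^h$ is the difference of the two sides of \eqref{eq:snell} for this path at $Z_j$.

\begin{Lem}\label{lem:fermat}
Fix $a\in\{1,\dots,N\}$. For small $\xi\in\R^d$, the equations
\begin{equation}\label{eq:crit}
x_a=\xi,\qquad \nabla_{x_j}F^h=0\quad(j\neq a)
\end{equation}
have a unique small solution $\mathbf x(\xi)$. It is $C^1$, it is analytic if $h$ is, and $x_j(\xi)=(y_j/y_a)\xi+o(|\xi|)$.

Put $G^h(\xi):=F^h(\mathbf x(\xi))$. Then $h$ couples $U$ to $V$ if and only if $G^h\equiv0$ near $0$. An analytic $h$ couples them to order $k$ if and only if $G^h=O(k+1)$.
\end{Lem}

\begin{proof}
By \eqref{eq:L0}, the linearization of $\nabla_{x_j}F^h=0$ at $0$ is
\[
p_j=p_{j-1}+c_j\kappa_jx_j,
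\]
where $p_0=tx_1$, $p_N=t'x_N$, and $p_j=(x_{j+1}-x_j)/\ell_j$ for $0<j<N$. By \eqref{eq:parax}, the equations with $j<a$ say that $x_j=y_jx_1$ for $j\le a$. Those with $j>a$ say that $x_j=(y_j/y_N)x_N$ for $j\ge a$. As $y_a\ne0$, the linearized system has the unique solution $x_j=(y_j/y_a)\xi$. Hence the Hessian of $F^h$ at $0$ in the variables $(x_j)_{j\ne a}$ is invertible. The implicit function theorem gives the first assertions.

We have $G^h(0)=0$ and $\nabla G^h(\xi)=\nabla_{x_a}F^h(\mathbf x(\xi))$. So $G^h\equiv0$ exactly when all the paths $\mathbf x(\xi)$ obey \eqref{eq:snell} at every surface. Along these paths, and along the traced rays of $U$, each $x_j$ is a local coordinate. With the uniqueness in \eqref{eq:crit}, this shows that $G^h\equiv0$ is equivalent to coupling.

Now let $h$ be analytic, and suppose that $\nabla F^h(\mathbf x(\xi))=O(k)$ for one choice of $a$. Let $\tilde{\mathbf x}$ be the solution of \eqref{eq:crit} for another index $b$. Invertibility of the Hessian for $b$ gives $\tilde{\mathbf x}(x_b(\xi))-\mathbf x(\xi)=O(k)$. Hence $\nabla F^h(\tilde{\mathbf x})=O(k)$ too. The condition $G^h=O(k+1)$ is therefore independent of $a$, and we may take $a=N$.

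For $a=N$, the path $\mathbf x(\xi)$ is a traced ray of $U$ up to the point $Z_N$. Let $(q',p')$ be the true outgoing ray, and let $(q'',p'')$ be the ray of $V$ through $Z_N$. Then
\[
\nabla G^h=p'-p''+\bigl(\gamma_N(p')-\gamma_N(p'')\bigr)\nabla h_N,\qquad |q'-q''|\le C|\xi|^2|p'-p''|,
\]
and $p''=\nabla g(q'')$. So $|\nabla G^h|$, $|p'-p''|$ and $|p'-\nabla g(q')|$ are comparable near $0$. This proves the last assertion.
\end{proof}

Although $\mathbf x(\xi)$ depends on the slopes of the surfaces, the variation of $G^h$ involves no derivative of the variation of $h$.

\begin{Lem}\label{lem:variation}
Let $h$ and $h+\delta$ be systems with the same layout. Let $\mathbf x^\tau(\xi)$ solve \eqref{eq:crit} for the system $h+\tau\delta$, where $0\le\tau\le1$. Then
\begin{equation}\label{eq:variation}
G^{h+\delta}(\xi)-G^h(\xi)=\int_0^1\sum_{j=1}^N\partial_{w_j}L\cdot\delta_j\bigl(x_j^\tau(\xi)\bigr)\,d\tau,
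\end{equation}
where $\partial_{w_j}L$ is evaluated on the path $\mathbf x^\tau(\xi)$. Uniformly in $\tau$,
\[
\partial_{w_j}L=c_j+O(|\xi|),\qquad x_j^\tau(\xi)=(y_j/y_a)\xi+o(|\xi|).
\]
In particular, suppose that $\delta_j=\delta_{j,m}+o(|x|^m)$, with $\delta_{j,m}$ a homogeneous polynomial of degree $m\ge3$. Then
\begin{equation}\label{eq:leading}
G^{h+\delta}(y_as)-G^h(y_as)=\sum_jc_jy_j^m\,\delta_{j,m}(s)+o(|s|^m).
\end{equation}
\end{Lem}

\begin{proof}
The equations \eqref{eq:crit} for $h+\tau\delta$ are $C^1$ in $(\mathbf x,\tau)$, and their linearization at $\mathbf x=0$ does not depend on $\tau$. So $\mathbf x^\tau(\xi)$ is $C^1$ in $(\xi,\tau)$, and the estimates are uniform in $\tau$. Differentiate $F^{h+\tau\delta}(\mathbf x^\tau(\xi))$ with respect to $\tau$. The terms containing $\partial_\tau\mathbf x^\tau$ vanish, because $x_a=\xi$ is fixed and $\nabla_{x_j}F^{h+\tau\delta}=0$ for $j\neq a$. This gives \eqref{eq:variation}, and \eqref{eq:leading} follows.
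\end{proof}

We return to the $N$ pairs of beams in Theorem~\ref{th:axis}. Renumber the beams so that the maximizer in (D) is the identity. Lemma~\ref{lem:radii} then gives $\rho_j$ and $\theta$ with
\begin{equation}\label{eq:radii}
|y_{ij}/y_{ii}|\,\rho_i\le\theta\rho_j\qquad(i\ne j).
\end{equation}
Fix an integer $r>k$ with $N\theta^r<1$. Let $L_i$ and $G_i^h$ be the functions above for the pair $(U_i,V_i)$, with the choice $a=i$. A system $h$ is a solution exactly when $G_i^h\equiv0$ for all $i$.

\subsubsection{Proof of uniqueness}
Let $h$ and $h+\delta$ be $C^r$ solutions with the same Taylor polynomial of degree $k$.

First we compare their jets. Suppose that $k<m\le r$ and that the derivatives of $\delta$ of order less than $m$ vanish at $0$. Then $\delta_j=\delta_{j,m}+o(|x|^m)$, and \eqref{eq:leading} gives
\[
\sum_jc_jy_{ij}^m\delta_{j,m}=0\qquad(1\le i\le N).
\]
Since $m\ge\max(3,N-1)$, condition (R) gives $\delta_{j,m}=0$. By induction, $\delta=o(|x|^r)$.

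Next we compare decay rates. Choose $\theta_1\in(\theta,1)$ with $N\theta_1^r<1$, and put
\[
M(R):=\max_j\ |c_j|\sup_{|x|\le R\rho_j}|\delta_j(x)| .
\]
Let $R$ be small and $|\xi|\le R\rho_i$. By \eqref{eq:radii} and Lemma~\ref{lem:variation}, the paths of beam $i$ satisfy $|x_j^\tau(\xi)|\le\theta_1R\rho_j$ for $j\neq i$. The left side of \eqref{eq:variation} is zero, and $x_i^\tau(\xi)=\xi$. Solving for the term $j=i$ gives
\[
|c_i\delta_i(\xi)|\le\bigl(N-1+O(R)\bigr)M(\theta_1R).
\]
Hence $M(R)\le NM(\theta_1R)$ for all small $R$. Iterating this inequality,
\[
M(R)\le N^\nu M(\theta_1^\nu R)\le C(N\theta_1^r)^\nu R^r\longrightarrow0\qquad(\nu\to\infty).
\]
So $\delta\equiv0$ near $0$. \qed

\subsubsection{Proof of existence}\label{sec:exist}
The analytic part of the proof is the following lemma.

\begin{Lem}[Correcting an approximate solution]\label{lem:exact}
Let $P$ be a polynomial system with $G_i^P=O(r)$ for all $i$. Then there is an analytic solution $h=P+O(r)$.
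\end{Lem}

\begin{proof}
\emph{Rescaling.} Put
\[
L_i^\eps(\mathbf x,\mathbf w):=\eps^{-2}L_i(\eps\mathbf x,\eps^2\mathbf w),\qquad P^\eps(x):=\eps^{-2}P(\eps x).
\]
By \eqref{eq:L0}, these extend holomorphically to $(\mathbf x,\mathbf w)$ in any fixed bounded complex domain and to all small $\eps\in\C$, including $\eps=0$. At $\eps=0$ they equal $L_i^0$ and the paraboloids $\frac12\kappa_j\,x\cdot x$.

\emph{The function space.} Let $B_j\subset\C^d$ be the open Hermitian ball of radius $\rho_j$ about $0$. Let $\mathcal X$ be the Banach space of tuples $\varphi=(\varphi_1,\dots,\varphi_N)$ in which $\varphi_j$ is bounded and holomorphic on $B_j$ and $\varphi_j=O(r)$ at $0$. Its norm is
\[
\|\varphi\|=\max_j|c_j|\sup_{B_j}|\varphi_j| .
\]
The Schwarz lemma, applied on complex lines through $0$, gives
\begin{equation}\label{eq:schwarz}
\sup_{\theta B_j}|\varphi_j|\le\theta^r\sup_{B_j}|\varphi_j| .
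\end{equation}

\emph{A holomorphic map.} Fix $i$ and $\xi\in B_i$. Set $x_i=\xi$ and $u=(x_j)_{j\ne i}$, and consider
\[
F(u):=L_i^\eps\bigl(\mathbf x,(P_j^\eps(x_j)+\varphi_j(x_j))_{j=1}^N\bigr).
\]
At $(\eps,\varphi)=(0,0)$ we have $\nabla F(u)=\mathsf H(u-u^0)$. Here $\mathsf H$ is the invertible Hessian from Lemma~\ref{lem:fermat}, and $u_j^0=(y_{ij}/y_{ii})\xi$. By \eqref{eq:radii}, $u^0_j\in\theta B_j$.

Choose $\eta>0$ with $\theta\rho_j+2\eta<\rho_j$ for all $j$, and let $W$ be the set where $\|u_j-u_j^0\|\le\eta$ for all $j\ne i$. The function $F$ involves $\varphi_i$ only through the number $\varphi_i(\xi)$. For $j\ne i$, Cauchy's estimates bound the derivatives of $\varphi_j$ on $W$ by multiples of $\|\varphi\|$. Hence $\nabla F-\mathsf H(u-u^0)$ tends to $0$ in $C^1(W)$ as $(\eps,\varphi)\to(0,0)$, uniformly in $\xi\in B_i$.

For small $(\eps,\varphi)$, the map $u\mapsto u-\mathsf H^{-1}\nabla F(u)$ is therefore a contraction of $W$ into itself. Its fixed point $u(\xi;\eps,\varphi)$ is a uniform limit of holomorphic iterates, so it is holomorphic in all its arguments. Define
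\[
\mathcal G_i(\eps,\varphi)(\xi):=F\bigl(u(\xi;\eps,\varphi)\bigr).
\]
This function is uniformly bounded, and holomorphic in $(\xi,\eps,\varphi)$. By Cauchy's estimates in $(\eps,\varphi)$, which are uniform in $\xi$, the map $\mathcal G_i$ is holomorphic with values in the bounded holomorphic functions on $B_i$.

\emph{Order of vanishing.} As in Lemma~\ref{lem:variation}, stationarity in $u$ gives
\begin{equation}\label{eq:DG}
\bigl(D_\varphi\mathcal G_i(\eps,\varphi)\,\psi\bigr)(\xi)=\sum_j\partial_{w_j}L_i^\eps\cdot\psi_j(x_j),
\end{equation}
evaluated at the critical point. At $\xi=0$ the critical point is $u=0$, so $x_j=O(\|\xi\|)$. Integrating \eqref{eq:DG} along the segment from $0$ to $\varphi$ shows that $\mathcal G_i(\eps,\varphi)-\mathcal G_i(\eps,0)=O(r)$.

For $\eps\neq0$ and small $\xi$ we have $\mathcal G_i(\eps,0)(\xi)=\eps^{-2}G_i^P(\eps\xi)=O(r)$. Also $\mathcal G_i(0,0)=0$, because the paraboloids solve the paraxial problem exactly. Thus $\mathcal G=(\mathcal G_1,\dots,\mathcal G_N)$ maps a neighborhood of $(0,0)$ in $\C\times\mathcal X$ holomorphically into $\mathcal X$.

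\emph{Inverting the derivative.} By \eqref{eq:DG},
\[
c_i^{-1}\bigl(D_\varphi\mathcal G_i(0,0)\psi\bigr)(\xi)=\psi_i(\xi)+\sum_{j\neq i}\frac{c_j}{c_i}\,\psi_j\Bigl(\frac{y_{ij}}{y_{ii}}\xi\Bigr).
\]
By \eqref{eq:radii} and \eqref{eq:schwarz}, the sums on the right define an operator on $\mathcal X$ of norm at most $(N-1)\theta^r<1$. So $D_\varphi\mathcal G(0,0)$ is invertible. The implicit function theorem gives a unique small $\varphi^\eps\in\mathcal X$ with $\mathcal G(\eps,\varphi^\eps)=0$ for each small $\eps$.

The construction commutes with complex conjugation. So, for real $\eps$, uniqueness shows that $\varphi^\eps$ is real at real points. Fix a small $\eps>0$ and put
\[
h(x):=P(x)+\eps^2\varphi^\eps(x/\eps).
\]
Then $h=P+O(r)$, and $G_i^h(\eps\xi)=\eps^2\mathcal G_i(\eps,\varphi^\eps)(\xi)=0$ for small real $\xi$.
\end{proof}

\begin{proof}[Proof of the existence statement of Theorem \ref{th:axis}]
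Suppose that $P$ couples all the pairs to order $k$. By Lemma~\ref{lem:fermat}, $G_i^P=O(k+1)$. We extend $P$ by one degree at a time, starting with $m=k+1$. Let $E_{i,m}(s)$ be the part of degree $m$ of $G_i^P(y_{ii}s)$. By (R), the system
\begin{equation}\label{eq:recursion}
\sum_jc_jy_{ij}^m\,\delta_{j,m}=-E_{i,m}\qquad(1\le i\le N)
\end{equation}
has a unique solution in homogeneous polynomials of degree $m$. Replace each $P_j$ by $P_j+\delta_{j,m}$. By \eqref{eq:leading}, this removes the terms of degree $m$ from every $G_i^P$ and leaves the lower terms unchanged. After finitely many steps, $G_i^P=O(r)$. Lemma~\ref{lem:exact} then gives an analytic solution whose Taylor polynomial of degree $k$ is the original $P$.

Conversely, let $h$ be a $C^r$ solution, and let $P$ be its Taylor polynomial of degree $k$. Since $h-P=O(k+1)$, formula \eqref{eq:variation} gives $G_i^P=O(k+1)$. So $P$ couples all the pairs to order $k$. By uniqueness, $h$ is the analytic solution just constructed.

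If $N\le4$, then $k=2$. The only candidate for $P$ consists of the paraboloids, and these couple every pair to order $2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:field}}
Off the axis the scalings in \eqref{eq:model} become translations. The assignment again decides which beam determines which surface, and now finitely many steps suffice.

\emph{The paraxial problem.} Write $y_j=y_j(t)$. Let $U$ and $V$ be the beams through $(0,\zeta)$ and $(0,\zeta')$. Define $L_i$ by \eqref{eq:L}, using the translated functions $U(x-\eps b_i,z)$ and $V(x-\eps\mu b_i,z)$. Then $L_i^\eps(\mathbf x,\mathbf w):=\eps^{-2}L_i(\eps\mathbf x,\eps^2\mathbf w)$ is analytic in all its variables up to $\eps=0$, and
\[
L_i^0=\sum_jc_jw_j+\frac t2|x_1-b_i|^2+\sum_{j<N}\frac{|x_{j+1}-x_j|^2}{2\ell_j}-\frac{t'}2|x_N-\mu b_i|^2 .
\]
Let $H_j^0(x)=\frac12\kappa_j|x|^2$. The paraxial rays with $x_1=s$ and $p_0=t(s-b_i)$ are
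\begin{equation}\label{eq:fieldrays}
x_j/y_j=s+\alpha_jb_i,\qquad\alpha_j:=-t\,y_j(0,1)/y_j .
\end{equation}
Since $\det A=1$, they satisfy $p_N-t'x_N=-(t/y_N)b_i=-t'\mu b_i$. So they form an affine space of critical points of $L_i^0(\mathbf x,(H_j^0(x_j))_j)$. Let $e_i$ be the constant value of this function on that space.

\emph{Level functions.} The $\alpha_j$ are distinct, because no two surfaces are conjugate. Choose a unit vector $v\in\R^d$ for which the numbers $\beta_i=v\cdot b_i$ are distinct. Renumber the points so that the $\beta_i$ are ordered in the same way as the $\alpha_i$. By the rearrangement inequality, Lemma~\ref{lem:radii} applies to the matrix $(e^{\alpha_j\beta_i})$. With the resulting $\rho_j$ and $\theta$, put
\[
\lambda_j(x):=v\cdot x/y_j-\log\rho_j,\qquad \omega:=-\tfrac12\log\theta>0 .
\]
Along every ray \eqref{eq:fieldrays} of beam $i$, and for every $j\neq i$,
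\begin{equation}\label{eq:drop}
\lambda_j(x_j)-\lambda_i(x_i)=(\alpha_j-\alpha_i)\beta_i+\log(\rho_i/\rho_j)\le-2\omega .
\end{equation}
Let $\Omega_j(S)=\{x:|x|\le S|y_j|\}$, and let $\Delta=1+\max_{i,j}|\alpha_j-\alpha_i|\,|b_i|$.

\emph{One step.} Fix $S>0$, and let $H_j\in C^\infty(\Omega_j(S+\Delta))$ for $1\le j\le N$. For $\xi\in\Omega_i(S)$, let $F(u,w)$ be the value of $L_i^\eps$ at
\[
x_i=\xi,\qquad w_i=w,\qquad (x_j)_{j\ne i}=u,\qquad w_j=H_j(x_j)\quad(j\ne i).
\]
Consider the equations
\begin{equation}\label{eq:step}
\nabla_uF=0,\qquad F=e_i .
\end{equation}
At $(\eps,H)=(0,H^0)$ we have
\[
F=e_i+c_i\bigl(w-H_i^0(\xi)\bigr)+\tfrac12(u-u^0)\cdot\mathsf H(u-u^0).
\]
Here $u^0$ is given by the ray \eqref{eq:fieldrays} with $x_i=\xi$, and $\mathsf H$ is the invertible Hessian from Lemma~\ref{lem:fermat}. So $(u^0,H_i^0(\xi))$ is a nondegenerate solution of \eqref{eq:step}.

Fix a small $\eta>0$, independent of $\xi$ and $S$. For $(\eps,H)$ close to $(0,H^0)$, the implicit function theorem gives a unique solution $(u,w)$ within distance $\eta$ of $(u^0,H_i^0(\xi))$. Write $\mathcal S_i^\eps(H)(\xi):=w$. By \eqref{eq:drop}, we can choose $\eta$ so that all points of this $\eta$-neighborhood satisfy $x_j\in\Omega_j(S+\Delta)$ and $\lambda_j(x_j)<\lambda_i(\xi)-\omega$. The operator $\mathcal S^\eps$ then has two properties.
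\begin{enumerate}
\item[(i)] The functions $u$ and $\mathcal S_i^\eps(H)$ are smooth on $\Omega_i(S)$. As $\eps\to0$ and $H\to H^0$ in $C^\infty$, they converge in $C^\infty$ to $u^0$ and $H_i^0$.
\item[(ii)] The value $\mathcal S_i^\eps(H)(\xi)$ depends only on the restrictions of the $H_j$ to the sets $\Omega_j(S+\Delta)\cap\{\lambda_j<\lambda_i(\xi)-\omega\}$.
\end{enumerate}

\emph{Finitely many steps.} Let $S_*=R+\Delta$. Choose $b>0$ with $|\lambda_j|\le b$ on $\Omega_j(S_*)$ for all $j$, and an integer $J$ with $J\omega\ge2b+1$. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,-b-1]$ and to $1$ on $[-b,\infty)$.

Start with $H^{(0)}=H^0$ on the balls $\Omega_j(S_*+(J+1)\Delta)$. For $0\le\nu\le J$ define
\[
H_i^{(\nu+1)}:=H_i^0+(\chi\circ\lambda_i)\bigl(\mathcal S_i^\eps(H^{(\nu)})-H_i^0\bigr)\quad\text{on }\Omega_i\bigl(S_*+(J-\nu)\Delta\bigr).
\]
By (i) and induction on $\nu$, these finitely many functions are defined for all small $\eps$, and they converge to $H^0$ in $C^\infty$ as $\eps\to0$.

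We have $H_i^{(1)}=H_i^{(0)}$ where $\lambda_i\le-b-1$. By (ii) and induction, $H_i^{(\nu+1)}=H_i^{(\nu)}$ at all points of the domain of $H_i^{(\nu+1)}$ where $\lambda_i\le-b-1+\nu\omega$. For $\nu=J$ this includes all of $\Omega_i(S_*)$, and there $\chi\circ\lambda_i=1$. So $H:=H^{(J)}$ satisfies
\[
H_i=\mathcal S_i^\eps(H)\quad\text{on }\Omega_i(S_*),\qquad1\le i\le N .
\]

\emph{Conclusion.} Put $h_j^\eps(x)=\eps^2H_j(x/\eps)$. For each $i$ we now have a family of paths, parametrized by $x_i=\xi\in\Omega_i(S_*)$. On this family the function $L_i^\eps(\mathbf x,(H_j(x_j))_j)$ is constant and is stationary in every $x_j$ with $j\neq i$. Differentiating in $\xi$ shows that it is stationary in $x_i$ as well. So, after undoing the scaling, each path obeys \eqref{eq:snell} at all $N$ surfaces. It enters on a line through $(\eps b_i,\zeta)$ and leaves on a line through $(\eps\mu b_i,\zeta')$.

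Finally, $\alpha_1=0$ and $y_1=1$. So by (i), the map $\xi\mapsto x_1$ converges in $C^1$ to $\xi\mapsto\xi/y_i-\alpha_ib_i$. Since $S_*\ge R+|\alpha_i||b_i|+1$, its image contains $\{|x_1|\le R\}$ for small $\eps$. The family therefore includes all the rays required by the theorem. \qed

\end{document}
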